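\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
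\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Fluctuations of sparse random sets under linear forms]{Fluctuations and Large Deviations for Sparse Random Sets Under Linear Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the distribution of $|L(A)|$, where $L$ is a fixed integer linear form in $h\ge2$ variables and $A$ is a $p$-random subset of $\{0,\dots,N\}$. For $p\ll1\ll Np$, Jeong and Miller proved a law of large numbers for $L(A)$ and its complement, with a phase transition at $p\asymp N^{-(h-1)/h}$. We show that the fluctuations are Gaussian in this entire range, and in no larger one. Put $n=\min\{Np,\,p^{-1/(h-1)}\}$. We give explicit formulas for the centering and for the variance, which has order $n^{2h-1}$. For $0\le t\le c\sqrt n$, both tails at $t$ standard deviations agree with the Gaussian tail up to a factor $\exp(O((1+t^3)/\sqrt n))$, uniformly through the transition. In particular, the Berry--Esseen rate is $O(n^{-1/2})$. We also show that deviations of order $\sqrt n$ standard deviations are governed by a mean-field variational problem. As an application, for $N^{-1/2}\le p\ll1$ the set $A$ has more sums than differences with probability $e^{-\Theta(1/p)}$.
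\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Once a threshold has been located and a law of large numbers proved on either side of it, one asks how the random quantity is distributed about its typical value. For subgraph counts in random graphs the answer has two layers: a criterion for asymptotic normality \cite[Chapter 6]{JLR}, and a variational description of large deviations \cite{CD}. This paper supplies both layers for the image $L(A)$ of a sparse random set $A\subseteq\{0,\dots,N\}$ under a linear form in $h$ variables.

The first-order behavior of $|L(A)|$ was found by Hegarty and Miller \cite{HM} for $h=2$. After work of Hogan and Miller \cite{HoM} on generalized sumsets, Jeong and Miller \cite[Theorem 1.1]{JM} found it for every form. Their theorem gives the asymptotic size of $L(A)$ or of its complement below, at and above the threshold $p\asymp N^{-(h-1)/h}$, and it is our starting point. We strengthen it in two ways:
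\begin{enumerate}
\item we prove a central limit theorem with explicit centering and variance, together with relative error bounds for both tails, wherever the law of large numbers holds;
\item we reduce the exponential rate of any deviation of macroscopic size to a deterministic variational problem.
\end{enumerate}

The closest earlier results on fluctuations that we know of are the following. At and above the threshold, the martingale argument in \cite{JM} bounds the deviations by a quantity that turns out to be the standard deviation times a power of $\log(1/p)$. For $A+A$ with $p$ fixed, the number of missing sums has a discrete limit law, studied in \cite{LMO}. Jambhale, Kaldybayev, Miller and Yao \cite{JKMY} expressed its second moment as a series and showed that its variance is $o(p^{-4})$ as $p\to0$. We find that the variance is asymptotic to $8p^{-3}$. Finally, work of Green and Morris \cite{GM}, Campos, Collares, Morris, Morrison and Souza \cite{CCMMS}, and Nenadov and Verlinde \cite{NV} shows that the sumset of a $p$-random set of natural numbers misses at least $y$ of them with probability $(1-p)^{(1/2+o(1))y}$ when $y$ is much larger than the mean. Our results treat the complementary range, up to any constant multiple of the mean, and they apply to all forms and to both tails.

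\subsection{Notation and Conventions}

\subsubsection{Linear forms}
Let $I_N=\{0,\dots,N\}$. We fix $h\ge2$ and $L(x)=u_1x_1+\dots+u_hx_h$, where the $u_i$ are nonzero integers with greatest common divisor $1$. As in \cite{JM}, we put
\[
s=\sum_{u_i>0}u_i,\qquad d=\sum_{u_i<0}|u_i|,\qquad m=s+d .
\]
For $A\subseteq I_N$, let $L(A)=\{L(x):x\in A^h\}$, and let $L(A)^c$ be the set of integers in $[-dN,sN]$ outside $L(A)$. Thus $|L(A)|+|L(A)^c|=mN+1$. Let $\Aut(L)$ be the group of permutations that fix the vector $(u_1,\dots,u_h)$, and set
\[
\alpha=|\Aut(L)|,\qquad \kappa=(h-1)!\,\alpha\prod_i|u_i| .
\]

\subsubsection{The random model and its scales}
Unless we say otherwise, the indicators $\xi_a=\one[a\in A]$, $a\in I_N$, are independent with mean $p$. Define
\[
\lambda=N^{h-1}p^h,\qquad n=\min\{Np,\ p^{-1/(h-1)}\},\qquad M=n/p .
\]
The threshold is at $\lambda\asymp1$, and $n\to\infty$ exactly when $p\ll1\ll Np$. In essence, only points within distance $O(M)$ of an end of $I_N$ influence $|L(A)|$, and $A$ contains $O(n)$ of them. We will often use that
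\begin{equation}\label{eq:scales}
pn^{h-1}\le1,\qquad\text{and either } M=N \text{ or both } M=n^h \text{ and } pn^{h-1}=1 .
\end{equation}

\subsubsection{The centering and the variance}
Let $U$ be uniform on $[0,1]^h$, and let $\alpha\Phi_L$ be the density of $L(U)+d$. The function $\Phi_L$ is the critical profile of \cite{JM}. Define
\begin{gather*}
\fm=N\int_0^m\bigl(1-e^{-\lambda\Phi_L(x)}\bigr)\,dx,\qquad \sigma^2=(Np)^{2h-1}\int_0^1\gamma(x)^2\,dx,\\
\text{where}\qquad \gamma(x)=\frac1\alpha\sum_{i=1}^h\E\bigl[e^{-\lambda\Phi_L(L(U)+d)}\bigm|U_i=x\bigr].
\end{gather*}

\subsubsection{Global conventions}
The positive constants $c,C$ may change from line to line. They, and the constants implicit in $O$, $\lesssim$ and $\asymp$, depend only on $L$ unless stated otherwise. We write $f\ll g$ for $f=o(g)$, $\|\cdot\|_r$ for the $L^r$ norm, and $\cN$ for a standard normal variable. In all proofs $n$ is assumed to be large.

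\subsection{Main Results}

\subsubsection{Gaussian fluctuations}
Our main theorem covers the three regimes at once.

\begin{theorem}\label{thm:main}
There are $c,C>0$, depending only on $L$, such that the following hold for all $N$ and $p$ with $n\ge C$.
\begin{enumerate}
\item We have $cn^{2h-1}\le\sigma^2\le Cn^{2h-1}$, and
\[
\bigl|\E|L(A)|-\fm\bigr|\le Cn^{h-1},\qquad \bigl|\sigma^{-2}\Var|L(A)|-1\bigr|\le Cn^{-1/2}.
\]
\item For $0\le t\le c\sqrt n$ and either choice of sign,
\[
\left|\log\frac{\Prob\bigl(\pm(|L(A)|-\fm)>t\sigma\bigr)}{\Prob(\cN>t)}\right|\le C\,\frac{1+t^3}{\sqrt n}.
\]
\item For every real $t$, we have $\bigl|\Prob(|L(A)|\le\fm+t\sigma)-\Prob(\cN\le t)\bigr|\le Cn^{-1/2}$.
\end{enumerate}
\end{theorem}

Separating the regimes gives the following refinement of \cite[Theorem 1.1]{JM}. Write
\[
\omega(y)=(h-1)\int_0^\infty z^{h-2}e^{-(y+z)^{h-1}}\,dz .
\]

\begin{corollary}\label{cor:regimes}
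Let $p=p(N)$. Some affine normalization of $|L(A)|$ converges in law to $\cN$ if and only if $p\ll1\ll Np$. In that case $(|L(A)|-\fm)/\sigma$ converges in law to $\cN$, and the following hold.
\begin{enumerate}
\item If $p\ll N^{-\frac{h-1}h}$, then $\fm\sim(Np)^h/\alpha$ and $\sigma^2\sim h^2(Np)^{2h-1}/\alpha^2$.
\item If $pN^{\frac{h-1}h}$ is constant, then $\fm/N$ and $\sigma^2/N^{2-1/h}$ are positive constants.
\item If $p\gg N^{-\frac{h-1}h}$, then
\[
mN-\fm\sim\frac{2\,\Gamma(\frac h{h-1})\,\kappa^{\frac1{h-1}}}{p^{\frac h{h-1}}},\qquad
\sigma^2\sim\frac{2\,\kappa^{\frac1{h-1}}}{p^{\frac{2h-1}{h-1}}}\int_0^\infty\Bigl(\sum_{i=1}^h|u_i|\,\omega(|u_i|y)\Bigr)^2dy .
\]
\end{enumerate}
\end{corollary}

For example, if $N^{-1/2}\ll p\ll1$, then the number of missing sums is asymptotically normal with mean $\sim4p^{-2}$ and variance $\sim8p^{-3}$. For missing differences the corresponding values are $2p^{-2}$ and $4p^{-3}$.

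\subsubsection{Large deviations}
Theorem \ref{thm:main} reaches deviations of size $cn^h$, whose probability is $e^{-\Theta(n)}$. To describe all deviations of order $n^h$, we allow the inclusion probabilities to vary. For $\bq\in[0,1]^{I_N}$ and $\phi(z)=z\log z-z+1$, put
\[
\mu_k(\bq)=\frac1\alpha\sum_{\substack{x\in I_N^h\\L(x)=k-dN}}q_{x_1}\cdots q_{x_h},\qquad
\Psi(\bq)=\sum_{k=0}^{mN}\bigl(1-e^{-\mu_k(\bq)}\bigr),\qquad
\cI(\bq)=p\sum_{a\in I_N}\phi(q_a/p).
\]

\begin{theorem}\label{thm:ldp}
Suppose that $p\ll1\ll Np$, and fix $B,\eps>0$. The following hold for all large $N$.
\begin{enumerate}
\item If $\cI(\bq)\le Bn$, then $\bigl||L(A)|-\Psi(\bq)\bigr|\le\eps n^h$ with probability at least $e^{-\cI(\bq)-\eps n}$. The same bound holds for the intersection of these events over any fixed finite set of forms in $h$ variables.
\item If $E\subseteq\R$ and $\Prob(|L(A)|\in E)\ge e^{-Bn}$, then there is a vector $\bq$ such that $\Psi(\bq)$ is within $\eps n^h$ of $E$ and $\Prob(|L(A)|\in E)\le e^{-\cI(\bq)+\eps n}$.
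\end{enumerate}
\end{theorem}

Thus the cost of a large deviation is the least value of $\cI$ among the vectors $\bq$ for which $\Psi(\bq)$ achieves it. We solve this minimization below the threshold (Remark \ref{rmk:subcritical}), but not at or above it.

For fixed $p$, a random set has more sums than differences with probability bounded away from zero (see \cite{MO} for $p=1/2$). For $p\ll1\ll Np$ the probability tends to zero \cite{HM}. We obtain the order of the exponent at and above the threshold.

\begin{corollary}\label{cor:mstd}
If $p\ll1\ll Np$, then $\Prob(|A+A|\ge|A-A|)\le e^{-c\min\{Np,\,1/p\}}$ for large $N$. If also $p\ge N^{-1/2}$, then for large $N$,
\[
e^{-C/p}\le\Prob(|A+A|>|A-A|)\le e^{-c/p}.
\]
\end{corollary}

\subsubsection{Auxiliary Remarks}

\begin{remark}\label{rmk:sharp}
As a bound valid for all $p$, Theorem \ref{thm:main}(ii) is optimal in three respects.

First, its range is of the right order. One of $\fm$ and $mN-\fm$ is $O(n^h)$, so one tail vanishes at $t=C\sqrt n$.

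Second, the term $n^{-1/2}$ is needed. Suppose that $pn^{2h-1}\ll1$. The expected number of nontrivial relations $L(x)=L(x')$ among distinct elements of $A$ is $O(pn^{2h-1})$, so with high probability $|L(A)|$ is a fixed function of $|A|$. Hence $|L(A)|$ has an atom of mass $\gtrsim n^{-1/2}$.

Third, the term $t^3/\sqrt n$ is needed, as Remark \ref{rmk:subcritical} shows.
\end{remark}

\subsection{Proof Outline}

Theorem \ref{thm:main} comes from a linearization. In units of $n^{h-1}$, we write $|L(A)|-\fm$ as a sum of independent bounded terms, with variance of order $n$, plus a remainder whose $L^r$ norm is $O(r)$ for all $r\le n$. The remainder is controlled by second differences. This strategy, and the bootstrap in Section \ref{sec:linear}, follow work on second order concentration \cite{GS,GSS}. The main difficulty is that above the threshold the differences are small only because values far from the ends of the range are rarely missing, and this must be used on events of probability $e^{-n}$. We show that any $O(n)$ values satisfy a product bound on the probability of all being missing, and we decouple the missing values from the representations that would cover them. The passage from the linearization to the tails uses an exponential tilt and a form of the concentration inequality of Chen and Shao \cite{CS}.

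Theorem \ref{thm:ldp} is a mean-field statement in the sense of Chatterjee and Dembo \cite{CD} and Eldan \cite{Eld}; Fourier analysis was used for such statements about arithmetic progressions in \cite{BGSZ}. As in the entropy approach of \cite{DE,KS}, we condition on the rare event and reveal $A$ one point at a time. This produces a random vector $\bq$ of conditional probabilities. We prove that $|L(A)|$ is close to $\Psi(\bq)$ for every such adapted vector, using that $k\mapsto e^{-\mu_k(\bq)}$ has bounded Fourier algebra norm.

\subsection{Organization}

Section \ref{sec:prelim} collects counting estimates and quoted inequalities, and Section \ref{sec:moments} computes the mean and the influences. Sections \ref{sec:missing} and \ref{sec:linear} establish the linearization. Theorem \ref{thm:main} and Corollary \ref{cor:regimes} are proved in Section \ref{sec:gauss}, and Theorem \ref{thm:ldp} and Corollary \ref{cor:mstd} in Section \ref{sec:ldp}. Section \ref{sec:future} lists what remains open. No result of \cite{JM} is used in the proofs.

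\section{Preliminaries}\label{sec:prelim}

\subsection{Asymptotic Enumeration}

Put $\hat L(x)=L(x)+dN$ and $\cK=\{0,\dots,mN\}\setminus\{dN\}$. For $k\in\cK$, let $\sH_k$ be the family of $h$-element subsets of $I_N$, called \emph{edges}, that have an ordering $x$ with $\hat L(x)=k$. This is a variant of the injective model of \cite{JM}. Let $f_k(A)$ indicate that $A$ contains an edge of $\sH_k$, and set
\[
X=\sum_{k\in\cK}f_k(A),\qquad F=X/n^{h-1},\qquad S(A)=\{k\in\cK:f_k(A)=0\}.
\]
Every $(h-1)$-set lies in at most $h!$ edges of $\sH_k$, and every $h$-set is an edge of at most $h!$ families $\sH_k$.

The \emph{levels} of a value $k\in[0,mN]$ and of a point $a\in[0,N]$ are
\[
\ell(k)=1+\Bigl\lfloor\frac{\min\{k,mN-k\}}M\Bigr\rfloor,\qquad \rho(a)=1+\Bigl\lfloor\frac{\min\{a,N-a\}}M\Bigr\rfloor .
\]
Let $J_\ell=\{a\in I_N:\rho(a)\le\ell\}$, so that $|J_\ell|\le4\ell M$. There are $O(M)$ integer values at each level, and if $M=N$ then all levels are at most $m$. We have $\hat L(x)=\sum_{u_i>0}u_ix_i+\sum_{u_i<0}|u_i|(N-x_i)$, and $mN-\hat L(x)$ is the same expression with $x_i$ and $N-x_i$ interchanged. Therefore
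\begin{equation}\label{eq:local}
\rho(x_i)\le\ell(\hat L(x))\qquad\text{for all }x\in[0,N]^h\text{ and all }i .
\end{equation}
By \emph{summing over levels} we mean the following estimate. If a family of objects has all levels at least $\rho$, and $O(P\ell^C)$ of them have level at most $\ell$, then the sum of $\ell^Ce^{-c\ell}$ over the family is $O(Pe^{-c'\rho})$ for some $c'>0$.

Call $x\in I_N^h$ \emph{degenerate} if $L(x)=0$, or two coordinates coincide, or some permutation of the coordinates outside $\Aut(L)$ preserves $L(x)$. Degenerate tuples satisfy one of $O(1)$ homogeneous linear equations, each involving at least two coordinates. An edge of $\sH_k$ with a nondegenerate ordering of value $k$ has exactly $\alpha$ orderings of that value. So a sum of nonnegative terms over edges equals $\alpha^{-1}$ times the corresponding sum over tuples, with an error bounded by the sum over degenerate tuples.

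Finally, put
\[
\mu_k=p^h|\sH_k|,\qquad \delta_k=p\,(n\ell(k))^{h-2}\le\ell(k)^{h-2}/n,\qquad \chi(y)=e^{-\lambda\Phi_L(y/N)} .
\]
The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:count}
Let $k\in\cK$ and $\ell=\ell(k)$. There is a constant $\ell_0>m$ for which the following hold.
\begin{enumerate}
\item We have $\mu_k=\lambda\Phi_L(k/N)+O(p\delta_k)$ and $\mu_k\lesssim pn^{h-1}\ell^{h-1}$. If $\ell\ge\ell_0$, then $\mu_k\gtrsim\ell^{h-1}$.
\item For $y\in[0,mN]$ we have $e^{-C\ell(y)^{h-1}}\le\chi(y)\lesssim e^{-c\ell(y)}$. The function $\chi$ is Lipschitz, with $|\chi'(y)|\lesssim e^{-c\ell(y)}/M$ almost everywhere.
\item Let $|T|\le2h$ and $1\le j\le h$. The sum of $p^{|e\setminus T|}$ over $e\in\sH_k$ with $1\le|e\setminus T|\le j$ is $O(p(n\ell)^{j-1})$. For $j=h-1$ this bound is $O(\delta_k)$.
\end{enumerate}
\end{lemma}

\subsection{Poisson Approximation}

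\begin{theorem}[Harris; Janson; see {\cite[Section 2.2]{JLR}}]\label{thm:janson}
Let $A$ be a random subset of a finite set, with independent inclusions, and let $(T_i)$ be a finite family of nonempty subsets. Put $\mu=\sum_i\Prob(T_i\subseteq A)$. Let $\Sigma$ be the sum of $\Prob(T_i\cup T_j\subseteq A)$ over the ordered pairs $(i,j)$ with $T_i\cap T_j\ne\emptyset$, including $i=j$. Then
\[
\prod_i\bigl(1-\Prob(T_i\subseteq A)\bigr)\le\Prob(\text{no }T_i\text{ is contained in }A)\le e^{-\mu^2/\Sigma}.
\]
\end{theorem}

\subsection{Concentration and Normal Approximation}

For a function $f$ of $A$, let $\Delta_af=f(A\cup\{a\})-f(A\setminus\{a\})$. Put $\nu_a=1$ if $a\in A$ and $\nu_a=p$ otherwise, and let $\cV(f)=\sum_a\nu_a(\Delta_af)^2$. The following is the case of Bernoulli variables of \cite[Theorem 2]{BBLM}.

\begin{theorem}[Boucheron--Bousquet--Lugosi--Massart]\label{thm:bblm}
For $r\ge2$, we have $\|f-\E f\|_r\le4\sqrt r\,\|\cV(f)^{1/2}\|_r$. If $f$ is increasing, then $\|(f-\E f)_+\|_r\le2\sqrt r\,\|(\sum_{a\in A}(\Delta_af)^2)^{1/2}\|_r$.
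\end{theorem}

\begin{theorem}[Cram\'er; Feller \cite{Fel}]\label{thm:feller}
There are absolute constants $c,C>0$ with the following property. Let $T$ be a finite sum of independent centered variables, each at most $b$ in absolute value, and let $\tau^2=\Var T$. If $b\le c\tau$ and $-1\le t\le c\tau/b$, then
\[
\left|\log\frac{\Prob(T>t\tau)}{\Prob(\cN>t)}\right|\le C(1+|t|^3)\frac b\tau .
\]
\end{theorem}

For $t\le0$ this is the Berry--Esseen theorem.

\begin{theorem}[Freedman \cite{Fre}]\label{thm:freedman}
Suppose that a real martingale starts at $0$, has increments at most $b$ in absolute value, and has predictable quadratic variation at most $v$. Then its final value exceeds $x>0$ in absolute value with probability at most $2\exp(-x^2/(2v+2bx))$.
\end{theorem}

\section{Moment Asymptotics}\label{sec:moments}

For $e\in\sH_k$, let $\pi^-(e)$ be the probability that $e$ is the only edge of $\sH_k$ in $A\cup e$. Let $\pi^+(e)$ be the probability that $A$ contains no edge of $\sH_k$ disjoint from $e$.

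\begin{lemma}\label{lem:poisson}
We have $\Prob(k\in S(A))=\chi(k)+O(pn^{h-2}e^{-c\ell(k)})$ and $\pi^\pm(e)=\chi(k)+O(e^{-c\ell(k)}/n)$.
\end{lemma}

\begin{proof}
Use Theorem \ref{thm:janson}, Lemma \ref{lem:count}(iii), and the bound $1-z\ge e^{-z(1+z)}$ for $0\le z\le1/2$. They give
\begin{gather*}
\exp\bigl(-\mu_k(1+\delta_k)\bigr)\le\Prob(k\in S(A))\le\exp\Bigl(-\frac{\mu_k}{1+C\delta_k}\Bigr),\\
\exp\bigl(-\mu_k(1+\delta_k)-C\delta_k\bigr)\le\pi^-(e)\le\pi^+(e)\le\exp\Bigl(-\frac{\mu_k-C\delta_k}{1+C\delta_k}\Bigr).
\end{gather*}
Write $\ell=\ell(k)$. By Lemma \ref{lem:count}(i),(ii), these four bounds and $\chi(k)$ are all $O(e^{-c\ell})$. The logarithms of the first two differ from $\log\chi(k)$ by $O((\mu_k+p)\delta_k)=O(pn^{h-2}\ell^{2h})$. Those of the last two differ from it by $O((1+\mu_k)\delta_k)=O(\ell^{2h}/n)$. The mean value theorem finishes the proof.
\end{proof}

Define $g_a=\E\Delta_aF$ and $\tau^2=p(1-p)\sum_ag_a^2$.

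\begin{proposition}\label{prop:moments}
We have $\E X=\fm+O(n^{h-1})$, $0\le g_a\lesssim1$, and $\tau^2=\sigma^2/n^{2h-2}+O(1)\asymp n$.
\end{proposition}

\begin{proof}
The errors in the first estimate of Lemma \ref{lem:poisson} sum to $O(Mpn^{h-2})=O(n^{h-1})$. By Lemma \ref{lem:count}(ii), $\sum_k\chi(k)=\int_0^{mN}\chi+O(1)$. This gives $\E X$.

Next, $\Delta_af_k=1$ exactly when $A\cup\{a\}$ contains an edge of $\sH_k$ and every such edge contains $a$. The probability of this lies between $p^{h-1}\sum_{e\ni a}\pi^-(e)$ and $p^{h-1}\sum_{e\ni a}\pi^+(e)$, where $e$ ranges over $\sH_k$. By \eqref{eq:local}, all values $k$ that occur have $\ell(k)\ge\rho(a)$. Among the tuples in $J_\ell^h$, there are $O((\ell M)^{h-1})$ with a coordinate equal to $a$, and $O((\ell M)^{h-2})$ of these are degenerate. Lemma \ref{lem:poisson} and a sum over levels give
\[
\E\Delta_aX=\frac{p^{h-1}}\alpha\sum_{i=1}^h\ \sum_{x\in I_N^h,\ x_i=a}\chi(\hat L(x))+O(n^{h-2}e^{-c\rho(a)}).
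\]
By Lemma \ref{lem:count}(ii), replacing the inner sum by an integral costs $O(M^{h-2}e^{-c\rho(a)})$, boundary terms included. Hence $\E\Delta_aX=\bar g(a)+O(n^{h-2}e^{-c\rho(a)})$, where
\begin{equation}\label{eq:gbar}
\bar g(a)=\frac{p^{h-1}}\alpha\sum_{i=1}^h\int_{[0,N]^{h-1}}\chi(\hat L(x))\Big|_{x_i=a}\prod_{j\ne i}dx_j=(Np)^{h-1}\gamma(a/N).
\end{equation}
The same bounds on $\chi$ show that $\bar g(a)+M|\bar g'(a)|\lesssim n^{h-1}e^{-c\rho(a)}$. So $g_a\lesssim1$, and
\[
p\sum_a(\E\Delta_aX)^2=p\int_0^N\bar g^2+O(n^{2h-2})=\sigma^2+O(n^{2h-2}),\qquad \sigma^2\lesssim n^{2h-1}.
\]
The factor $1-p$ in $\tau^2$ is harmless, because $p\le1/n$. Finally, let $a\le M/2$. Restrict each variable in \eqref{eq:gbar} to lie within $M/2$ of the end of $[0,N]$ that pushes $\hat L(x)$ toward the same extreme as $x_i=a$ does. Then $\ell(\hat L(x))\le m$ and $\chi(\hat L(x))\gtrsim1$. Thus $\bar g(a)\gtrsim n^{h-1}$, and $\sigma^2\gtrsim n^{2h-1}$.
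\end{proof}

\section{Missing Values and Influences}\label{sec:missing}

Let $\Xi=\max\{1,\ \sup_{\ell\ge1}|A\cap J_\ell|/(\ell n)\}$, the supremum being over integers. The Chernoff bound gives $\Prob(|A\cap J_\ell|\ge z\ell n)\le e^{-z\ell n}$ for $z\ge28$. Therefore
\begin{equation}\label{eq:Xi}
\|\Xi\|_r\lesssim1+r/n\qquad\text{for all }r\ge1 .
\end{equation}
In the rest of this section, $r$ is an integer with $2\le r\le20n$.

\subsection{Joint Bounds for Missing Values}

\begin{lemma}\label{lem:joint}
Let $A''$ be a $p'$-random subset of $I_N$, where $p/2\le p'\le p$. If $Q\subseteq\cK$ and $|Q|\le20n$, then $\Prob(Q\subseteq S(A''))\le\prod_{k\in Q}Ce^{-c\ell(k)}$.
\end{lemma}

\begin{proof}
We may discard the values of level below $\ell_0$. For each $k\in Q$ and $e\in\sH_k$, adjoin to the ground set a new element $(k,e)$, included independently with probability $\ell(k)^{2-h}$. Apply Theorem \ref{thm:janson} to the sets $e\cup\{(k,e)\}$. None of them is present if $Q\subseteq S(A'')$, and $\mu\gtrsim\sum_{k\in Q}\ell(k)$ by Lemma \ref{lem:count}(i). Given that one of them is present, the expected number of present sets that meet it is at most
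\[
h!+C\sum_{k'\in Q}\ell(k')^{2-h}\delta_{k'}\le h!+C|Q|/n\lesssim1,
\]
by Lemma \ref{lem:count}(iii). Hence $\Sigma\lesssim\mu$, and the probability is at most $e^{-c\mu}$.
\end{proof}

Let $S^*(A)=\bigcup_{|T|\le2}S(A\setminus T)$ be the set of values that are missing after at most two deletions. Call a map $A\mapsto\cB(A)\subseteq\cK$ \emph{certifiable} if it is increasing and each $k\in\cB(A)$ lies in $\cB(T)$ for some $T\subseteq A$ with $|T|\le2h$. Constant maps are certifiable.

\begin{lemma}\label{lem:decouple}
There is a constant $c_0>0$ with the following property. Let $\cB$ be certifiable, and put $\Lambda=\sum_{k\in\cB(A)}e^{-c_0\ell(k)}$. Then for $1\le j\le h-1$,
\[
\E\Bigl(\sum_{k\in\cB(A)\cap S^*(A)}\ell(k)^j\Bigr)^r\le C^r\|\Lambda\|_r\bigl(\|\Lambda\|_r+r^j\bigr)^{r-1}.
\]
\end{lemma}

\begin{proof}
Write $A=A'\cup A''$, with $A'$ and $A''$ independent $p'$-random sets and $(1-p')^2=1-p$. Given $A$, its elements independently avoid $A''$ with probability $(1-p')/(2-p')\ge1/3$. If $k\in\cB(A)\cap S^*(A)$, there is $T\subseteq A$ with $|T|\le2h+2$ such that $k\in\cB(T)\cap S(A\setminus T)$. When $T\cap A''=\emptyset$, we have $k\in\cB(A')\cap S(A'')$. Therefore
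\[
\sum_{k\in\cB(A)\cap S^*(A)}\ell(k)^j\le3^{2h+2}\,\E[Y\mid A],\qquad\text{where } Y=\sum_{k\in\cB(A')\cap S(A'')}\ell(k)^j .
\]
By Jensen's inequality it suffices to bound $\E Y^r$.

Condition on $A'$, and expand $Y^r$ as a sum over $r$-tuples of values in $\cB(A')$. There are at most $2^r$ choices for the set of positions at which a value occurs for the first time. Fix these $i\ge1$ positions and their distinct values $k_1,\dots,k_i$, and put $z=\ell(k_1)+\dots+\ell(k_i)$. By Lemma \ref{lem:joint}, all these values lie in $S(A'')$ with probability at most $C^ie^{-cz}$. Summing over the other $r-i$ positions contributes a factor of at most
\[
\Bigl(\sum_{i'\le i}\ell(k_{i'})^j\Bigr)^{r-i}\le z^{j(r-i)}\le(Cr^j)^{r-i}e^{cz/2}.
\]
Take $c_0=c/4$, so that $\ell^je^{-c\ell/2}\lesssim e^{-c_0\ell}$. Summing over $k_1,\dots,k_i$ now gives
\[
\E[Y^r\mid A']\le C^r\max_{1\le i\le r}\Lambda(A')^ir^{j(r-i)}\le C^r\Lambda(A')\bigl(\Lambda(A')+r^j\bigr)^{r-1}.
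\]
Since $\Lambda(A')\le\Lambda(A)$, H\"older's inequality finishes the proof.
\end{proof}

\subsection{First and Second Differences}

Put $H_{ab}=\Delta_a\Delta_bF$. This is symmetric, vanishes for $a=b$, and does not depend on $\xi_a$ or $\xi_b$. Let
\[
K=\max_a\Bigl(\Delta_aF+\sum_b\nu_b|H_{ab}|\Bigr).
\]

\begin{proposition}\label{prop:influence}
The following estimates hold.
\begin{enumerate}
\item $\bigl\||L(A)|-X\bigr\|_r\lesssim n^{h-1}$.
\item $\|K\|_r\lesssim1$.
\item $\E|\rho(b)H_{ab}|^r\le e^{-c(\rho(a)+\rho(b))}(Cr/n)^r$ for all $a,b$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\cB(A)$ be the set of $k\in\cK$ attained by a tuple in $A^h$ with a repeated coordinate. Then $0\le|L(A)|-X\le1+|\cB(A)\cap S(A)|$. By \eqref{eq:local}, $\cB(A)$ has $O((\Xi\ell n)^{h-1})$ values of level at most $\ell$, so $\Lambda\lesssim(\Xi n)^{h-1}$. Apply Lemma \ref{lem:decouple} with $j=1$, and \eqref{eq:Xi}.

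(ii) Let $\cB_a$ be the set of $k$ for which some edge of $\sH_k$ contains $a$ and lies in $A\cup\{a\}$. For $a\ne b$, let $\cB_{ab}$ be the set of $k$ for which some edge contains both $a$ and $b$ and lies in $A\cup\{a,b\}$. If $\Delta_af_k\ne0$, then $k\in\cB_a\cap S^*$. Also $|\Delta_a\Delta_bf_k|\le1$, and
\begin{equation}\label{eq:second}
\Delta_a\Delta_bf_k\ne0\quad\Longrightarrow\quad k\in S^*\cap\bigl(\cB_{ab}\cup(\cB_a\cap\cB_b)\bigr).
\end{equation}
Indeed, the left side forces $k\in S(A\setminus\{a,b\})$, and it forces each of $a,b$ to lie in an edge of $\sH_k$ inside $A\cup\{a,b\}$.

Fix $a$ and $k$, and write $\ell=\ell(k)$. A deletion can destroy all edges of $\sH_k$ in a given set only if the deleted point lies in every one of them, which holds for at most $h$ points. Apply this to $A\cup\{a\}$ and to $A\setminus\{a\}$. It shows that at most $2h$ points $b\in A$ have $\Delta_a\Delta_bf_k\ne0$. If there is such a point, then $k\in\cB_a\cap S^*$. Among all points $b$, there are $O((\Xi\ell n)^{h-1})$ with $k\in\cB_b$, and $O((\Xi\ell n)^{h-2})$ with $k\in\cB_{ab}$. Since $pn^{h-1}\le1$, we obtain
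\[
n^{h-1}K\lesssim\Xi^{h-1}\Bigl(\max_aY_a+pn^{h-2}Y\Bigr),\qquad Y_a=\sum_{k\in\cB_a\cap S^*}\ell(k)^{h-1},\qquad Y=\sum_{k\in S^*}\ell(k)^{h-1}.
\]
Lemma \ref{lem:decouple} was stated for $r\le20n$. Its proof, and that of Lemma \ref{lem:joint}, apply with any other constant in place of $20$, so we may use it with $r'=\lfloor40n\rfloor$. By H\"older's inequality and \eqref{eq:Xi}, it suffices to prove that $\|Y\|_{r'}\lesssim M$ and $\|\max_aY_a\|_{r'}\lesssim n^{h-1}$.

If $M=N$, all levels are bounded, so $Y\lesssim M$ and $\max_aY_a\lesssim(\Xi n)^{h-1}$. Otherwise $M=n^h$, and we use Lemma \ref{lem:decouple} with $j=h-1$. For $\cB=\cK$ we have $\Lambda\lesssim M$, which gives $\|Y\|_{r'}\lesssim M$. For $\cB=\cB_a$, summing over levels gives $\Lambda\lesssim(\Xi n)^{h-1}e^{-c\rho(a)}$. Hence
\[
\E\max_aY_a^{r'}\le\sum_ae^{-c\rho(a)}(Cn^{h-1})^{r'}\lesssim n^h(Cn^{h-1})^{r'},
\]
and $n^{h/r'}\lesssim1$.

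(iii) Let $a\ne b$, $\rho=\max\{\rho(a),\rho(b)\}$ and $\cB=\cB_{ab}\cup(\cB_a\cap\cB_b)$. This map is certifiable and does not depend on $\xi_a,\xi_b$. Its values have level at least $\rho$. By \eqref{eq:second}, we have $n^{h-1}\rho(b)|H_{ab}|\le\sum_{k\in\cB\cap S^*}\ell(k)$. By Lemma \ref{lem:decouple} with $j=1$, it is enough to show that
\begin{equation}\label{eq:Lambda}
\|\Lambda\|_r\lesssim rn^{h-2}e^{-c\rho}.
\end{equation}

We first bound the expected number of values in $\cB$ of level at most $\ell$. The set $\cB_{ab}$ contributes $O((\ell n)^{h-2})$. Every other value comes from two edges $e\ni a$ and $e'\ni b$ of the same family, inside $A\cup\{a,b\}$, with $b\notin e$ and $a\notin e'$. By Lemma \ref{lem:count}(iii) with $T=e\cup\{b\}$, the pairs with $e'\not\subseteq T$ contribute $O((\ell n)^{h-1}\cdot p(\ell n)^{h-2})=O(\ell^{2h}n^{h-2})$.

In the remaining case $e\setminus\{a\}=e'\setminus\{b\}=\{z_1,\dots,z_{h-1}\}$, and
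\[
u_ia+\sum_lv_lz_l=u_{i'}b+\sum_lv'_lz_l,
\]
where $(u_i,v)$ and $(u_{i'},v')$ are rearrangements of the coefficients of $L$. If $v=v'$, then $u_i=u_{i'}$ and $a=b$, which is false. So one $z_l$ is determined by the others, and these pairs contribute $O(p(\ell n)^{h-2})$. Summing over levels gives $\E\Lambda\lesssim n^{h-2}e^{-c\rho}$.

Now let $z\in A\setminus\{a,b\}$. A value counted by $\Delta_z\Lambda$ has an edge in $A\cup\{a,b\}$ that contains $z$ and one of $a,b$. So $\Delta_z\Lambda\lesssim(\Xi n)^{h-2}e^{-c\rho}$. Certifiability gives $\sum_{z\in A}\Delta_z\Lambda\le2h\Lambda$. By the second part of Theorem \ref{thm:bblm}, the Cauchy--Schwarz inequality and \eqref{eq:Xi},
\[
\|\Lambda\|_r\le\E\Lambda+C\bigl(rn^{h-2}e^{-c\rho}\|\Lambda\|_r\bigr)^{1/2}.
\]
This implies \eqref{eq:Lambda}.
\end{proof}

\section{Linearization}\label{sec:linear}

Write $F=\E F+T+R$, where $T=\sum_ag_a(\xi_a-p)$. Then $\Var T=\tau^2$. Put
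\[
Z_a=\Delta_aR=\Delta_aF-g_a,\qquad G^2=\cV(R)=\sum_a\nu_aZ_a^2 .
\]

\begin{proposition}\label{prop:linear}
For real $2\le r\le n$, we have $\|G\|_r\lesssim\sqrt r$ and $\|R\|_r\lesssim r$.
\end{proposition}

\begin{proof}
The second bound follows from the first and Theorem \ref{thm:bblm}. For the first, it suffices to prove that $\|G\|_{2r}\lesssim\sqrt r$ for integers $2\le r\le n$.

\emph{Step 1: the mean of $G^2$.} Note that $\E\nu_a\le2p$, and that $Z_a$ is centered and independent of $\xi_a$. Theorem \ref{thm:bblm} and Proposition \ref{prop:influence}(iii), both with exponent $2$, give
\[
\E G^2\lesssim p\sum_a\Var(\Delta_aF)\lesssim p^2\sum_{a,b}\E H_{ab}^2\lesssim p^2M^2n^{-2}=1 .
\]

\emph{Step 2: the differences of $G^2$.} We have
\[
|\Delta_b(G^2)|\le Z_b^2+2\sum_a\nu_a|H_{ab}||Z_a|+\sum_a\nu_aH_{ab}^2 .
\]
Let $\bar K=K+\E K$, so that $|Z_b|\le\bar K$. By the Cauchy--Schwarz inequality and the symmetry of $H$,
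\[
\sum_b\nu_b\Bigl(\sum_a\nu_a|H_{ab}||Z_a|\Bigr)^2\le K\sum_{a,b}\nu_a\nu_b|H_{ab}|Z_a^2\le K^2G^2 .
\]
Therefore
\begin{equation}\label{eq:VG}
\cV(G^2)\lesssim\bar K^2G^2+V,\qquad\text{where } V=\sum_b\nu_b\Bigl(\sum_a\nu_aH_{ab}^2\Bigr)^2 .
\end{equation}

\emph{Step 3: the moments of $V$.} Put $j=4r$, $W_b=\sum_a\nu_a|\rho(b)H_{ab}|^{j+1}$ and $W=\sum_b\nu_bW_b$. H\"older's inequality with weights $\nu_a|H_{ab}|$ gives
\[
\rho(b)\sum_a\nu_aH_{ab}^2\le K^{1-1/j}W_b^{1/j}.
\]
Since $\sum_{b\in J_\ell}\nu_b\lesssim\Xi\ell n$, partial summation gives $\sum_b\nu_b\rho(b)^{-2}\lesssim\Xi n$. A second use of H\"older's inequality yields
\[
V\le K^{2-2/j}\sum_b\nu_b\rho(b)^{-2}W_b^{2/j}\lesssim(1+K)^2\,\Xi\,n^{1-2/j}\,W^{2/j}.
\]
The variable $H_{ab}$ is independent of $\nu_a$ and $\nu_b$, so $\E W\lesssim n^2(Cj/n)^{j+1}$ by Proposition \ref{prop:influence}(iii). Also $\|(1+K)^2\Xi\|_{2r}\lesssim1$, by Proposition \ref{prop:influence}(ii) and \eqref{eq:Xi}. Since $\|W^{2/j}\|_{2r}=(\E W)^{2/j}$, we get
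\[
\|V\|_r\lesssim n^{1-2/j}\cdot n^{4/j}(j/n)^{2+2/j}\lesssim r^2/n\le r .
\]

\emph{Step 4: the bootstrap.} Apply Theorem \ref{thm:bblm} to $G^2$ and use \eqref{eq:VG}:
\[
\|G\|_{2r}^2\le\E G^2+C\sqrt r\,\bigl(\|\bar K\|_{2r}\|G\|_{2r}+\|V\|_r^{1/2}\bigr)\lesssim r+\sqrt r\,\|G\|_{2r}.
\]
All norms are finite, so $\|G\|_{2r}\lesssim\sqrt r$.
\end{proof}

\section{Gaussian Fluctuations}\label{sec:gauss}

The next lemma is a version, for bounded summands, of the randomized concentration inequality in \cite{CS}.

\begin{lemma}\label{lem:anti}
Let the $\xi_a$ be independent Bernoulli variables with arbitrary means $q_a$. Let $T'=\sum_ag'_a\xi_a$ with $0\le g'_a\le b$, and suppose that $\tau'^2=\Var T'>0$. For any function $R'$ of the $\xi_a$ and any $x\in\R$,
\[
\tau'\,\Prob(|T'-x|\le|R'|)\le b+\|R'\|_2+\Bigl(\sum_aq_a\E(\Delta_aR')^2\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be the point of $[-|R'|-b,\,|R'|+b]$ nearest to $T'-x$. Changing $\xi_a$ moves the endpoints of this interval by at most $|\Delta_aR'|$. If the endpoints are held fixed, raising $\xi_a$ cannot decrease $\varphi$, and it increases $\varphi$ by $g'_a$ whenever $|T'-x|\le|R'|$ at the current configuration. Hence $\Delta_a\varphi\ge g'_a\one[|T'-x|\le|R'|]-|\Delta_aR'|$. It follows that
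\begin{align*}
\E[(T'-\E T')\varphi]&=\sum_ag'_aq_a(1-q_a)\E\Delta_a\varphi\\
&\ge\tau'^2\,\Prob(|T'-x|\le|R'|)-\tau'\Bigl(\sum_aq_a\E(\Delta_aR')^2\Bigr)^{1/2}.
\end{align*}
The left side is at most $\tau'(b+\|R'\|_2)$.
\end{proof}

\begin{proposition}\label{prop:cramer}
For $-1\le t\le c\sqrt n$ and either sign,
\[
\Prob(\pm(T+R)>t\tau)=\Prob(\cN>t)\exp\bigl(O((1+|t|^3)/\sqrt n)\bigr).
\]
\end{proposition}

\begin{proof}
We treat the plus sign; the other case is symmetric. By Proposition \ref{prop:moments} and Theorem \ref{thm:feller}, the estimate holds with $T$ in place of $T+R$. We use the standard facts that, for $t\ge-2$,
\begin{equation}\label{eq:normal}
\Prob(\cN>t)\asymp\frac{e^{-t^2/2}}{1+|t|},\qquad\Bigl|\frac d{dt}\log\Prob(\cN>t)\Bigr|\lesssim1+|t| .
\end{equation}
By Proposition \ref{prop:linear} and Markov's inequality,
\begin{equation}\label{eq:Rtail}
\Prob(|R|>Cr)\le e^{-r}\qquad(2\le r\le n).
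\end{equation}

\emph{Case 1: $t\ge\sqrt{\log n}$.} Take $r=2t^2$ in \eqref{eq:Rtail}. Up to an additive error $e^{-2t^2}$, the probability in question lies between the two numbers $\Prob(T>t\tau\pm Ct^2)$. By \eqref{eq:normal}, both are $\Prob(\cN>t)\exp(O(t^3/\sqrt n))$, and both exceed $e^{-t^2}$ if $c$ is small. The additive error is thus a relative error of at most $e^{-t^2}\le1/n$.

\emph{Case 2: $-1\le t<\sqrt{\log n}$.} The events $T+R>t\tau$ and $T>t\tau$ can differ only when $|T-t\tau|\le|R|$. By \eqref{eq:normal}, it suffices to prove that
\begin{equation}\label{eq:near}
\Prob(|T-t\tau|\le|R|)\lesssim e^{-t^2/2}(1+t^2)/\sqrt n .
\end{equation}
Let $\psi(z)=\log\E e^{zT}$. The summands of $T$ are bounded, so $\psi(z)=z^2\tau^2/2+O(|z|^3n)$ for $|z|\le1$. Put $\theta=t/\tau$, and let $\Prob_\theta$ have density $Z=e^{\theta T-\psi(\theta)}$ with respect to $\Prob$. Under $\Prob_\theta$ the $\xi_a$ are independent with means $q_a\asymp p$, and $T$ has variance of order $n$. With $r=2+t^2$ and $r'=r/(r-1)$,
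\[
\log\|Z\|_{r'}=\psi(r'\theta)/r'-\psi(\theta)=(r'-1)t^2/2+O(1)=O(1).
\]
H\"older's inequality and Proposition \ref{prop:linear} give $\E_\theta R^2\lesssim\|R\|_{2r}^2\lesssim r^2$ and $\E_\theta G^2\lesssim r$. Since $q_a\lesssim\nu_a$, Lemma \ref{lem:anti} gives
\[
\Prob_\theta(|T-t\tau|\le|R|)\lesssim(1+t^2)/\sqrt n .
\]
On the event $|T-t\tau|\le|R|\le C\log n$, we have $\theta T=t^2+O(1)$ and so $Z^{-1}\lesssim e^{-t^2/2}$. Also $\Prob(|R|>C\log n)\le n^{-2}$ by \eqref{eq:Rtail}. These bounds prove \eqref{eq:near}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:moments} and \ref{prop:influence}(i),
\[
|L(A)|=\fm+n^{h-1}(T+R+R_0),\qquad\|R_0\|_n\lesssim1,\qquad\sigma=n^{h-1}\tau\,(1+O(1/n)).
\]
Since $T$ and $R$ are centered, $\|R\|_2\lesssim1$ and $\tau^2\asymp n$, part (i) follows.

Markov's inequality gives $|R_0|\le C$ outside an event of probability $e^{-n}$. Up to this error, the probability in (ii) lies between $\Prob(\pm(T+R)>t'\tau)$ for $t'=t+C/\sqrt n$ and for $t'=t-C/\sqrt n$. Proposition \ref{prop:cramer} and \eqref{eq:normal} give (ii), because these probabilities exceed $e^{-n/2}$ when $c$ is small.

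Decrease $c$ so that the right side of (ii) is at most $1+t^2/4$. Then each tail differs from the Gaussian tail by $O((1+t^3)e^{-t^2/4}/\sqrt n)$ for $0\le t\le c\sqrt n$. By monotonicity, all the tails are $O(e^{-c'n})$ for larger $t$. This gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:regimes}]
If $p\ll1\ll Np$, then $n\to\infty$ and Theorem \ref{thm:main}(iii) applies. Otherwise, along a subsequence, $Np$ is bounded or $p$ is bounded below. In the first case $|L(A)|\le|A|^h$ is tight. In the second, compare with a small fixed density. Theorem \ref{thm:main}(i) and the bound $mN-\fm=\int\chi\lesssim M$ show that $|L(A)^c|$ has bounded mean, so it is tight. A tight sequence of integer-valued variables has atoms of mass bounded below, so no normalization has a continuous limit law.

If $\lambda\to0$, then $\fm\sim N\lambda/\alpha$ and $\gamma\to h/\alpha$ uniformly. This gives (i), and (ii) is immediate from the definitions.

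For (iii), put $M'=\kappa^{1/(h-1)}M\ll N$. Since $\Phi_L(x)=\Phi_L(m-x)=x^{h-1}/\kappa$ on $[0,1]$, we have $\chi(yM')=\chi(mN-yM')=e^{-y^{h-1}}$ for $0\le y\le N/M'$. By Lemma \ref{lem:count}(ii) and dominated convergence,
\[
mN-\fm\sim2M'\int_0^\infty e^{-y^{h-1}}dy=2M'\,\Gamma\bigl(\tfrac h{h-1}\bigr).
\]
Now let $a=yM'$ or $a=N-yM'$ in \eqref{eq:gbar}, with $y$ fixed. For each $i$, the values $\hat L(x)$ with $x_i=a$ come within $O(M)$ of exactly one end of $[0,mN]$. Measuring each variable from the corresponding end of $[0,N]$, we get
\[
\frac{\bar g(a)}{n^{h-1}}\longrightarrow\frac\kappa\alpha\sum_i\int_{\R_{\ge0}^{h-1}}\exp\Bigl(-\Bigl(|u_i|y+\sum_{j\ne i}|u_j|z_j\Bigr)^{h-1}\Bigr)dz=\sum_i|u_i|\,\omega(|u_i|y).
\]
Since $\sigma^2=p\int_0^N\bar g^2$ and $\bar g(a)\lesssim n^{h-1}e^{-c\rho(a)}$, dominated convergence gives the formula for $\sigma^2$.
\end{proof}

\section{Large Deviations}\label{sec:ldp}

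Throughout this section $n\to\infty$.

\subsection{Localization and Truncation}

Given an integer $\ell_1\ge m$, let $J=J_{\ell_1}$ and $\cK_1=\{k\in\cK:\ell(k)\le\ell_1\}$. Define
\[
X_1(A)=|\cK\setminus\cK_1|+\sum_{k\in\cK_1}f_k(A),\qquad\Psi_1(\bq)=|\cK\setminus\cK_1|+\sum_{k\in\cK_1}\bigl(1-e^{-\mu_k(\bq)}\bigr).
\]
By \eqref{eq:local}, these depend only on the coordinates in $J$. Write $|\bq|_J=\sum_{a\in J}|q_a|$. Telescoping the products gives
\begin{equation}\label{eq:lip}
\begin{aligned}
|\Psi_1(\bq)-\Psi_1(\bq')|&\le h\,|\bq-\bq'|_J\max\{|\bq|_J,|\bq'|_J\}^{h-1},\\
0\le X_1(A)-X_1(A')&\le h\,|A\setminus A'|\,|A\cap J|^{h-1}\qquad(A'\subseteq A).
\end{aligned}
\end{equation}
Let $D\ge3$. We have $z\le\phi(z)+2$ for all $z\ge0$, and $\phi(z)\ge z(\log D-1)$ for $z\ge D$. Hence
\begin{equation}\label{eq:ui}
|\bq|_J\le\cI(\bq)+8\ell_1n,\qquad\sum_a(q_a-Dp)_+\le\frac{\cI(\bq)}{\log D-1}.
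\end{equation}

\begin{lemma}\label{lem:localize}
Given $B,\eps>0$, the following hold for every sufficiently large fixed $\ell_1$ and all large $n$.
\begin{enumerate}
\item $\Prob\bigl(\bigl||L(A)|-X_1(A)\bigr|>\eps n^h\bigr)\le e^{-Bn}$.
\item $|\Psi(\bq)-\Psi_1(\bq)|\le\eps n^h$ whenever $\cI(\bq)\le Bn$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\cK\setminus\cK_1$ is empty unless $M=n^h$. Put $r=\lceil n\rceil$. Proposition \ref{prop:influence}(i), and Lemma \ref{lem:decouple} with $\cB=\cK\setminus\cK_1$ and $j=1$, give
\[
\bigl\||L(A)|-X_1\bigr\|_r\lesssim n^{h-1}+n^he^{-c\ell_1}.
\]
Markov's inequality proves (i).

For (ii), we may assume that $M=n^h$. Only $O(BM)$ points have $q_a<p/2$, since each contributes $\gtrsim p$ to $\cI(\bq)$. If $\ell(k)=\ell\ge\ell_0$, then $\sH_k$ has $\gtrsim(\ell M)^{h-1}$ edges, and each point lies in $O((\ell M)^{h-2})$ of them. So if $\ell_1$ is large in terms of $B$, then $\mu_k(\bq)\gtrsim\ell(k)^{h-1}$ on $\cK\setminus\cK_1$. Thus $|\Psi-\Psi_1|\lesssim1+n^he^{-c\ell_1}$.
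\end{proof}

\subsection{A Law of Large Numbers for Adapted Sets}

\begin{lemma}\label{lem:adapted}
Fix $\ell_1$ and $D$. Let $(\xi_a)_{a\in I_N}$ be Bernoulli variables adapted to a filtration $(\mathcal F_a)$, and suppose that $q_a=\E[\xi_a\mid\mathcal F_{a-1}]\le Dp$. Put $A=\{a:\xi_a=1\}$. Then $X_1(A)-\Psi_1(\bq)=o(n^h)$ in probability, uniformly over all such processes.
\end{lemma}

\begin{proof}
Constants may depend on $\ell_1$ and $D$, and sums over $k$ run over $\cK_1$. We may take $\xi_a=q_a=0$ outside $J$. The martingale $\sum_a(\xi_a-q_a)$ has variance $O(n)$, and $\sum_aq_a\lesssim n$. So we may stop the process when $|A|$ reaches $Cn$, which changes it with probability $o(1)$, and assume that $|A|\lesssim n$ always. Successive conditioning gives $\Prob(T\subseteq A)\le(Dp)^{|T|}$ for every set $T$. Also $\mu_k(\bq)\lesssim pn^{h-1}$.

\emph{The case $M>n^{h+1}$.} Here $M=N$, $\cK_1=\cK$ and $pn^{h-1}<1/n$. Let $W_k$ count the edges of $\sH_k$ in $A$. By Lemma \ref{lem:count}(iii), $\E\sum_kW_k(W_k-1)\lesssim n^h\cdot pn^{h-1}\le n^{h-1}$. Only $O(n^{h-1})$ tuples in $A^h$ are degenerate. So $X_1=|A|^h/\alpha+o(n^h)$ in probability. As $\mu_k(\bq)=o(1)$, we also have $\Psi_1(\bq)=(\sum_aq_a)^h/\alpha+o(n^h)$. The lemma follows.

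From now on, assume that $M\le n^{h+1}$. If $N>\lceil4\ell_1M\rceil$, the representations of the values in $\cK_1$ are described by distances from the ends of $I_N$, in a way that does not depend on $N$. Replacing $N$ by $\lceil4\ell_1M\rceil$ then changes none of $n$, $M$ and $X_1-\Psi_1$. So we may assume that $N\lesssim M$. Write $\mathrm e(z)=e^{2\pi iz}$ and $\hat\varphi(\theta)=\sum_a\varphi_a\mathrm e(a\theta)$.

\emph{Step 1: martingales.} Let $w_k(a)$ count the edges of $\sH_k$ whose largest element is $a$ and whose other elements lie in $A$. Put
\[
v_k(a)=\one[w_k(a)\ge1],\qquad\zeta_k=\sum_aq_av_k(a),\qquad m_k=\prod_a\frac{1-\xi_av_k(a)}{1-q_av_k(a)} .
\]
The variable $v_k(a)$ is $\mathcal F_{a-1}$-measurable. Since $|A|\lesssim n$, we have $\zeta_k\lesssim pn^{h-1}\le1$ and $\sum_kv_k(a)\lesssim n^{h-1}$. The partial products of $m_k$ therefore form a bounded martingale, with increments $O(v_k(a)|\xi_a-q_a|)$.

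For each $\theta$, the real and imaginary parts of $\sum_k(m_k-1)\mathrm e(k\theta)$ are final values of martingales with increments $O(n^{h-1})$ and predictable quadratic variation $O(n^{2h-1})$. For $\sum_a(\xi_a-q_a)\mathrm e(a\theta)$ the corresponding bounds are $O(1)$ and $O(n)$. Both sums are $O(N^2)$-Lipschitz in $\theta$. Apply Theorem \ref{thm:freedman} at $N^2$ equally spaced points. With probability $1-O(N^2e^{-c\sqrt n})=1-o(1)$,
\begin{equation}\label{eq:fourier}
\sup_\theta\Bigl|\sum_k(m_k-1)\mathrm e(k\theta)\Bigr|\lesssim n^{h-1/4},\qquad\sup_\theta\bigl|\hat\xi(\theta)-\hat q(\theta)\bigr|\lesssim n^{3/4}.
\end{equation}

\emph{Step 2: $\sum_k|\zeta_k-\mu_k(\bq)|=o(n^h)$ in probability.} For a vector $\varphi$, put
\[
\eta_k(\varphi)=\frac1\alpha\sum_{i=1}^h\ \sum_{\hat L(x)=k}q_{x_i}\prod_{j\ne i}\varphi_{x_j}\one[x_j<x_i].
\]
Then $\eta_k(\bq)$ differs from $\mu_k(\bq)$, and $\eta_k(\xi)$ differs from $\sum_aq_aw_k(a)$, only through degenerate tuples. In both cases the differences sum to $O(n^{h-1})$. Moreover, Lemma \ref{lem:count}(iii) gives
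\[
\E\sum_{k,a}q_a\bigl(w_k(a)-v_k(a)\bigr)\le Dp\sum_{k,a}\E\bigl[w_k(a)(w_k(a)-1)\bigr]\lesssim n^h\cdot pn^{h-2}\le n^{h-1}.
\]
It remains to compare $\eta_k(\xi)$ with $\eta_k(\bq)$. For integers $|z|\le N$ we have $\one[z>0]=\int_0^1\beta(\theta)\mathrm e(z\theta)\,d\theta$, where $\beta(\theta)=\sum_{y=1}^N\mathrm e(-y\theta)$ has $L^1$ norm $O(\log N)$. Insert this for each of the $h-1$ indicators, and telescope. This writes $\eta_k(\xi)-\eta_k(\bq)$ as an integral, of total weight $O(\log^{h-1}N)$, of functions
\[
k\mapsto\sum_{\hat L(x)=k}\prod_j\varphi^{(j)}_{x_j}.
\]
Here one $\varphi^{(j)}$ is $\bq$ times a character, another is $\xi-\bq$ times a character, and the rest have $\ell^1$ norm $O(n)$. The Fourier transform of such a function has modulus $\prod_j|\hat\varphi^{(j)}(u_j\theta)|$. By Parseval's identity and \eqref{eq:fourier}, its $\ell^2$ norm is $O(p\sqrt M\cdot n^{3/4}\cdot n^{h-2})$. Since $|\cK_1|\lesssim M$, the Cauchy--Schwarz inequality gives
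\[
\sum_k|\eta_k(\xi)-\eta_k(\bq)|\lesssim n^{h-1/4}\log^{h-1}N=o(n^h).
\]

\emph{Step 3: conclusion.} By Fourier inversion, $\mu_k(\bq)$ is the $k$th Fourier coefficient of a measure on $\R/\Z$ of total variation at most
\[
\int_0^1\prod_i|\hat q(u_i\theta)|\,d\theta\le\Bigl(\sum_aq_a\Bigr)^{h-2}\sum_aq_a^2\lesssim pn^{h-1}\le1 .
\]
Expanding the exponential shows that $e^{-\mu_k(\bq)}$ is also the $k$th Fourier coefficient of a measure of total variation $O(1)$. This measure is random, but \eqref{eq:fourier} holds for all $\theta$ at once. So $\sum_k(m_k-1)e^{-\mu_k(\bq)}=O(n^{h-1/4})$.

Finally,
\[
1-f_k(A)=\prod_a(1-\xi_av_k(a))=m_k\prod_a(1-q_av_k(a))=m_ke^{-\zeta_k}+O(p\zeta_k),
\]
and $\sum_kp\zeta_k\lesssim pn^h\le n^{h-1}$. By Step 2 and the boundedness of $m_k$,
\[
\sum_k(1-f_k(A))=\sum_km_ke^{-\mu_k(\bq)}+o(n^h)=\sum_ke^{-\mu_k(\bq)}+o(n^h)
\]
in probability, as required.
\end{proof}

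\subsection{The Two Bounds}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
We may assume that $\eps\le1$. Choose $\ell_1$ by Lemma \ref{lem:localize}, with parameters $B+2$ and $\eps/5$. The constant $D$ will be large in terms of $B$, $\eps$ and $\ell_1$. The relative entropy of a Bernoulli law of mean $q$ with respect to one of mean $p$ is at least $p\phi(q/p)$. For $q\le Dp$ it equals $p\phi(q/p)+O_D(p^2)$.

(i) For $a\in J$, let $q'_a$ be the point of $[p/D,Dp]$ nearest to $q_a$, and put $q'_a=p$ otherwise. Then $\cI(\bq')\le\cI(\bq)$. By \eqref{eq:lip} and \eqref{eq:ui}, we have $|\Psi_1(\bq')-\Psi_1(\bq)|\le\eps n^h/5$ if $D$ is large.

Let $\Prob'$ be the product measure with means $q'_a$. Under $\Prob'$, the variable $\log(d\Prob'/d\Prob)$ has mean $\cI(\bq')+o(n)$ and variance $O(n)$. By Chebyshev's inequality and Lemma \ref{lem:adapted}, with $\Prob'$-probability at least $1/2$ it is at most $\cI(\bq)+\eps n/2$ and also $|X_1-\Psi_1(\bq')|\le\eps n^h/5$. The last event therefore has $\Prob$-probability at least $\frac12e^{-\cI(\bq)-\eps n/2}$. Now apply Lemma \ref{lem:localize}, whose exceptional probability $e^{-(B+2)n}$ is negligible in comparison. The same $\ell_1$, $D$ and $\Prob'$ serve for finitely many forms at once.

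(ii) Let $\mathbb Q$ be $\Prob$ conditioned on $|L(A)|\in E$. Its relative entropy with respect to $\Prob$ is $\mathcal H=-\log\Prob(|L(A)|\in E)\le Bn$. Put $q_a=\mathbb Q(\xi_a=1\mid\xi_0,\dots,\xi_{a-1})$. The chain rule for relative entropy gives $\E_{\mathbb Q}\cI(\bq)\le\mathcal H$. By Markov's inequality, the event $\cI(\bq)\le\mathcal H+\eps n$ has $\mathbb Q$-probability at least $\eps_1=\eps/(B+\eps)$.

Form $A'\subseteq A$ by retaining each $a\in A$ with probability $\min\{1,Dp/q_a\}$, using fresh randomness. Then $A'$ satisfies the hypothesis of Lemma \ref{lem:adapted}, with $q'_a=\min\{q_a,Dp\}$. By \eqref{eq:ui},
\[
\E_{\mathbb Q}|A\setminus A'|=\E_{\mathbb Q}\sum_a(q_a-q'_a)\le\frac{Bn}{\log D-1},\qquad\E_{\mathbb Q}|A\cap J|=\E_{\mathbb Q}|\bq|_J\le(B+8\ell_1)n .
\]
Use Markov's inequality and \eqref{eq:lip}. For large $D$, both $|X_1(A)-X_1(A')|$ and $|\Psi_1(\bq)-\Psi_1(\bq')|$ are at most $\eps n^h/5$ with probability at least $1-\eps_1/2$. With probability $1-o(1)$, the same bound holds for $|X_1(A')-\Psi_1(\bq')|$, by Lemma \ref{lem:adapted}. It also holds for $\bigl||L(A)|-X_1(A)\bigr|$ with probability $1-o(1)$, by Lemma \ref{lem:localize}(i) and the inequality $\mathbb Q\le e^{Bn}\Prob$.

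So there is an outcome at which all four bounds hold and $\cI(\bq)\le\mathcal H+\eps n$. At this outcome, Lemma \ref{lem:localize}(ii) gives $\bigl||L(A)|-\Psi(\bq)\bigr|\le\eps n^h$. Since $|L(A)|\in E$, the vector $\bq$ is as required.
\end{proof}

\begin{remark}\label{rmk:subcritical}
Suppose that $\lambda\to0$, so that $n=Np$. If all $q_a\le Dp$, then $\mu_k(\bq)=o(1)$ and $\Psi(\bq)=(\sum_aq_a)^h/\alpha+o(n^h)$. By \eqref{eq:lip} and \eqref{eq:ui}, this formula extends to all $\bq$ with $\cI(\bq)\le Bn$. By Jensen's inequality, the minimum of $\cI$ subject to $\sum_aq_a=zn$ is $(\phi(z)+o(1))n$. Theorem \ref{thm:ldp} therefore shows that $\alpha|L(A)|/n^h$ satisfies a large deviation principle on $[0,\infty)$ with speed $n$ and rate $\phi(y^{1/h})$. For $t=x\sqrt n$ with $x>0$ fixed,
\[
-\frac1n\log\Prob(|L(A)|>\fm+t\sigma)\longrightarrow\phi\bigl((1+hx)^{1/h}\bigr)=\frac{x^2}2-\frac{3h-2}6x^3+O(x^4).
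\]
The cubic coefficient is nonzero, so the term $t^3/\sqrt n$ in Theorem \ref{thm:main}(ii) cannot be improved.
\end{remark}

\subsection{More Sums Than Differences}

\begin{proof}[Proof of Corollary \ref{cor:mstd}]
Here $n=\min\{Np,1/p\}$. Use the subscripts $\pm$ for the forms $x_1\pm x_2$. We have $\Phi_-(x)=2\Phi_+(x)=\min\{x,2-x\}$, so
\[
\fm_--\fm_+=2N\int_0^1\bigl(e^{-\lambda x/2}-e^{-\lambda x}\bigr)dx\gtrsim N\min\{\lambda,1/\lambda\}=n^2 .
\]
The upper bounds follow from Theorem \ref{thm:main}(ii), applied to both forms with $t$ a small multiple of $\sqrt n$.

For the lower bound, let $p\ge N^{-1/2}$, so that $M=n^2=p^{-2}\le N$. We bias the fringes, in the spirit of \cite{MO}, using the known example $P=\{0,1,2,4,5,9\}\subseteq\Z/12\Z$. It satisfies $P+P=\Z/12\Z$ and $6\notin P-P$. Let $D\ge1$ be a constant. Put $q_a=Dp\,\one[a\bmod12\in P]$ for $a\in J_1$, and $q_a=p$ otherwise. Then $\cI(\bq)=O_D(n)$.

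By \eqref{eq:local}, every difference of level $1$ that is congruent to $6$ modulo $12$ has $\mu_k(\bq)=0$. So $2N+1-\Psi_-(\bq)\ge M/6-O(1)$.

For a sum $k\le N$, there is a residue class of points $a$ for which both $a$ and $k-a$ lie in $P$ modulo $12$. For $a\in[0,k]$ in this class, $q_aq_{k-a}\ge p^2$, and $q_aq_{k-a}\ge Dp^2$ if $a<M$. Hence, with $y=k/M$,
\[
\mu_k(\bq)\ge\tfrac1{24}\max\{y,\ D\min\{y,1\}\}-Dp^2 .
\]
The same argument applies to $2N-k$ after reflection. Therefore
\[
2N+1-\Psi_+(\bq)\le(2+o(1))M\int_0^\infty e^{-\max\{y,\,D\min\{y,1\}\}/24}\,dy,
\]
which is at most $M/13$ if $D$ is large. Thus $\Psi_+(\bq)-\Psi_-(\bq)\ge n^2/12$ for large $N$. Apply Theorem \ref{thm:ldp}(i) to both forms, with $\eps=1/30$.
\end{proof}

\section{Future Directions}\label{sec:future}

\subsection{The Variational Problem}
At and above the threshold, the minimization in Theorem \ref{thm:ldp} depends on $N$, and we have not identified its limit. The main question is whether a minimizer can be taken to vary slowly in $a$. The alternative is that arithmetic structure, like that used for Corollary \ref{cor:mstd}, lowers the cost even for a single form.

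\subsection{Finer Limit Theorems}
Remark \ref{rmk:sharp} shows that the rate $n^{-1/2}$ is attained for very small $p$. We have not determined whether it is attained at every density; an Edgeworth expansion would decide this. The same remark shows that a local limit theorem fails for very small $p$, and it would be interesting to find where one begins to hold.

\appendix

\section{Proof of Lemma \ref{lem:count}}\label{app}

The variable $L(U)+d$ has the law of $\sum_i|u_i|U_i$. So $\Phi_L$ is Lipschitz, positive on $(0,m)$, symmetric about $m/2$, and equal to $x^{h-1}/\kappa$ on $[0,1]$. Writing $\bar y=\min\{y,mN-y\}$, we get
\begin{equation}\label{eq:Phi}
\lambda\Phi_L(y/N)\asymp p^h\bar y^{\,h-1}=pn^{h-1}(\bar y/M)^{h-1},\qquad\Bigl|\frac d{dy}\lambda\Phi_L(y/N)\Bigr|\lesssim\frac{\ell(y)^{h-2}}M .
\end{equation}
If $\ell(y)>m$, then $pn^{h-1}=1$ by \eqref{eq:scales}. Part (ii) follows.

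For (i), write $u=(u_1,\dots,u_h)$. The coefficients are coprime, so the integer solutions of $\hat L(x)=k$ form a translate of a fixed lattice of rank $h-1$ and covolume $\|u\|_2$. The real solutions in $[0,N]^h$ form a convex set of diameter $O(\ell M)$ and volume $\|u\|_2\,\alpha\Phi_L(k/N)N^{h-1}$. The standard lattice point estimate for convex sets \cite{Dav} shows that the number of solutions in $I_N^h$ is
\[
\alpha\Phi_L(k/N)N^{h-1}+O((\ell M)^{h-2}).
\]
Since $k\ne dN$, each homogeneous equation defining degeneracy is either inconsistent with $\hat L(x)=k$ or independent of it. So by \eqref{eq:local} there are $O((\ell M)^{h-2})$ degenerate solutions. Dividing by $\alpha$ and multiplying by $p^h$ gives $\mu_k=\lambda\Phi_L(k/N)+O(p\delta_k)$. The other assertions of (i) follow from \eqref{eq:Phi}.

For (iii), suppose that $|e\setminus T|=i$. There are $O(1)$ choices for $e\cap T$, at most $|J_\ell|^{i-1}$ for all but one of the other elements, and at most $h!$ for the last. These edges contribute $O(p^i(\ell M)^{i-1})=O(p(n\ell)^{i-1})$. Summing over $1\le i\le j$ completes the proof. \qed

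\end{document}
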